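# Selecting the Number of Communities for Directed Weighted Networks with Dependent Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to select the number of communities $K$ of a directed weighted network in which different senders act independently, while the edges of any one sender may be dependent in an arbitrary and unknown way. Only the mean adjacency matrix $M$ is modeled, as a degree-corrected stochastic block model. Such dependence can create spurious singular values as large as the true ones. We show that it cannot do the same to eigenvalues, and we estimate $K$ by counting the eigenvalues outside a data-driven disc. Let $\rho$ be the Perron root of the matrix of second moments. Under balance and tail conditions, the count is consistent whenever $|\lambda_K(M)|^2/\rho\to\infty$. If each sender has $o(n)$ edges, or more generally if most pairs of edges are nearly uncorrelated, it is consistent down to the Kesten–Stigum threshold $|\lambda_K(M)|^2/\rho=1$, including at bounded degree. Both conditions are minimax optimal. The main step is a random matrix inequality. If $W$ has independent centered rows, variances $O(1/n)$, and a variance profile with Perron root at most one, then $\mathbb E|\det(I-zW)|^2$ is bounded in $n$ for each $|z|<1$, whatever the covariances within the rows.

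## 1 INTRODUCTION

Most community detection methods take the number of communities $K$ as an input. For weighted networks a full likelihood is rarely credible, so one would like to estimate $K$ while modeling little besides the mean. Liu and Li [2024] gave such a method for the weighted degree-corrected stochastic block model (DCSBM). They scale the adjacency matrix by an estimated variance profile and compare its eigenvalues with a bound on the operator norm of the noise. Their guarantee needs a known variance function, expected degrees of order at least $\log^6 n$, and independent edges.

Independence of the edges underlies nearly all of the theory on this problem, and it is hard to defend. A survey respondent names a fixed number of friends, a firm divides a budget, and an author who cites one paper on a topic cites others too. It is more plausible that different *senders* act independently. The rows of the adjacency matrix $A$ are then independent, and nothing is known about the joint law within a row.

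Under this assumption the operator norm of the noise can be as large as the signal. Example 1 in Section 5 is a network with one community and any prescribed number of equally large singular values. The eigenvalues of the unsymmetrized matrix behave differently. A determinant is linear in each row, so with $M=\mathbb EA$,

$$\mathbb E\det(I-zA)=\det(I-zM) \tag{1}$$

for every form of dependence within rows. We control the fluctuations in (1) on the largest possible disc, whose radius is determined by the variances alone.

Let $\rho$ be the Perron root of $(\mathbb EA_{ij}^2)$ and let $\mathrm{SNR}=|\lambda_K(M)|^2/\rho$. Our results are as follows.

1. Under arbitrary dependence within rows, the number of eigenvalues of $A-M$ with modulus above $(1+\epsilon)\sqrt\rho$ has exponential tails, uniformly in $n$ (Theorem 4.1).
2. Counting large eigenvalues of $A$ estimates $K$ consistently if $\mathrm{SNR}\to\infty$. For sparse networks, still with arbitrary dependence, $\liminf\mathrm{SNR}>1$ is enough (Theorems 4.2 and 4.3).
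3. Neither condition can be weakened, for any estimator (Theorem 4.4).

### 1.1 Related Work

For independent edges, methods for selecting $K$ include those of Lei [2016], Le and Levina [2022], Jin et al. [2023] and Wu et al. [2026]. Non-backtracking spectra reach the Kesten–Stigum threshold in sparse undirected networks [Bordenave et al., 2018; Stephan and Massoulié, 2022]. Schweinberger [2020] and Yuan and Qu [2021] recover communities under specified models of edge dependence.

The statistical benefit of asymmetry was identified by Chen et al. [2021] and Bordenave et al. [2023]. Bao et al. [2025] use it with two samples to handle spiked noise. The closest result to ours is that of Coste and Stephan [2021], who locate the outlying eigenvalues of a directed network and suggest counting them. They assume independent edges, bounded weights and degrees $n^{o(1)}$.

The reverse characteristic polynomial was used by Bordenave et al. [2022] to bound the spectral radius of i.i.d. matrices. Their method has been extended to sparse matrices, deformations and variance profiles [Coste, 2023; Han, 2024; Hachem and Louvaris, 2025]. Mohanty and Rajaraman [2025] combine it with Jensen's formula. We follow the same general scheme. For independent entries, the second moment of the determinant is a permanent that can be bounded directly. For dependent entries, Alt and Krüger [2021] exclude outliers when correlations decay rapidly and all moments are finite.

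In our setting the second moment is a mixed discriminant. Each row has its own covariance matrix, whose norm may be $n$ times its largest variance, so comparison with independent entries is of no use. The bound on this mixed discriminant is the main new ingredient. Its proof uses a known Ptolemy-type consequence of Alexandrov's inequality [see Baker et al., 2026].

### 1.2 Organization of the Paper

Section 2 defines the model and Section 3 the estimator. Section 4 states the results, Section 5 gives examples, and Section 6 discusses limitations. Supporting lemmas are in Appendix A, the statistical results are proved in Appendix B, and the determinant bound is proved in Appendix C.

## 2 WEIGHTED BLOCK MODELS WITH INDEPENDENT SENDERS

For a square matrix $X$, let $\lambda_k(X)$ be its eigenvalues in order of decreasing modulus, $\sigma_k(X)$ its singular values, and $\operatorname{spr}(X)=|\lambda_1(X)|$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\circ$ for the entrywise product.

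Let $A_{ij}\in\mathbb R$ be the weight sent from node $i$ to node $j$, for $1\le i,j\le n$. Self-loops are allowed. **The rows $a_1,\dots,a_n$ of $A$ are independent.** The mean is

$$M=\mathbb EA=\Theta\Pi B\Pi^\top\Theta' . \tag{2}$$

Here $\Pi\in\{0,1\}^{n\times K}$ is the membership matrix of communities of sizes $n_1,\dots,n_K$, and $B$ is an invertible $K\times K$ matrix. The positive diagonal matrices $\Theta=\operatorname{diag}(\theta_i)$ and $\Theta'=\operatorname{diag}(\theta_i')$ contain the out- and in-degree parameters. All of these may depend on $n$.

Let $W=A-M$, with rows $w_i$ and row covariance matrices $\Sigma_i$. These covariances are unknown and may differ from sender to sender. Define

$$S_{ij}=\mathbb EA_{ij}^2,\qquad \rho=\operatorname{spr}(S),\qquad \mathrm{SNR}=|\lambda_K(M)|^2/\rho .$$

For an unweighted network with expected out-degrees $d$ we have $\rho=d$, and $\mathrm{SNR}>1$ is the Kesten–Stigum condition for the $K$-th eigenvalue.

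## 3 METHODOLOGY

We estimate $\rho$ by $\hat\rho=\operatorname{spr}(A\circ A)$. For a candidate number of communities $m$, the test statistic is

$$T_{n,m}=\frac{|\lambda_{m+1}(A)|^2}{\hat\rho}.$$

Given a threshold $t>1$, we stop at the first $m\ge0$ with $T_{n,m}\le t$. Equivalently,

$$\widehat K_t=\#\{k:\ |\lambda_k(A)|^2>t\hat\rho\}.$$

The procedure needs a few leading eigenvalues of two matrices. It uses no clustering step, variance function or covariance estimate.

## 4 MAIN RESULTS

### 4.1 Assumptions

**Assumption 1.** The following hold for a constant $c_0\in(0,1)$.

- [Fixed rank] $K$ does not depend on $n$.
- [Balancedness] $\min_kn_k\ge c_0n$, $\ \theta_{\min}\ge c_0\theta_{\max}$, $\ \theta'_{\min}\ge c_0\theta'_{\max}$, and $\max_{i,j}S_{ij}\le\rho/(c_0n)$.
- [Conditioning] $|\lambda_k(M)|\ge c_0\sigma_k(M)$ for $k\le K$.
- [Tails] For every $\epsilon>0$,

$$\max_{i,j}\mathbb E\Big[A_{ij}^2\,\mathbf 1\big\{A_{ij}^2>(1-c_0)\rho\ \text{ or }\ \|a_i\|^2>\epsilon n\rho\big\}\Big]=o(\rho/n). \tag{3}$$

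Conditioning follows from balancedness, with a smaller constant, if $B$ is symmetric or is a multiple of a fixed matrix. Condition (3) is of Lindeberg type and needs no moment beyond the second. An unweighted network satisfies it if $\rho\to\infty$, or if $\rho\ge1/(1-c_0)$ and the out-degrees are $o(n)$.

The next assumption is used only to obtain the sharp constant. Each entry of $\Sigma_i$ is $O(\rho/n)$, and the assumption asks that most of them be $o(\rho/n)$.

**Assumption 2.** $n^{-1}\sum_i\|\Sigma_i\|_F^2=o(\rho^2)$.

For sparse networks it places no restriction on the dependence.

**Proposition 1.** *If every row of $A$ has at most $d_n=o(n)$ nonzero entries almost surely, then Assumption 1 implies Assumption 2.*

*Proof.* For a unit vector $x$, Cauchy–Schwarz on the support of $a_i$ gives $\mathbb E(a_i^\top x)^2\le d_n\sum_jx_j^2S_{ij}\le d_n\rho/(c_0n)$. Hence $\|\Sigma_i\|_F^2\le\|\Sigma_i\|\operatorname{tr}\Sigma_i\le d_n\rho^2/(c_0^2n)$. ∎

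### 4.2 Eigenvalues of the Noise

The first theorem is non-asymptotic and uses neither assumption.

**Theorem 4.1 (Determinant Bound).** *For $L\ge1$ and $0<r<1$ there is a constant $C(r,L)$ with the following property. Let $W$ be any real $n\times n$ random matrix with independent centered rows. Suppose its variance profile $V=(\mathbb EW_{ij}^2)$ satisfies $\max V_{ij}\le L/n$ and $\operatorname{spr}(V)\le1$. Then*

$$\sup_{|z|\le r}\mathbb E|\det(I-zW)|^2\le C(r,L),$$

*and $\mathbb P(|\lambda_m(W)|\ge t)\le C(r,L)(rt)^{-2m}$ for all $1\le m\le n$ and $t>0$.*

The range $r<1$ is best possible. For i.i.d. entries of variance $1/n$ and $|z|=1$, the expectation is $\sum_k n!/((n-k)!\,n^k)$, which is unbounded. Note that the hypotheses allow $\|W\|$ to be of order $\sqrt n$.

### 4.3 Consistency

**Theorem 4.2 (Null Case).** *Under Assumption 1, $T_{n,K}=O_P(1)$. If Assumption 2 also holds, then $T_{n,K}\le1+o_P(1)$.*

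**Theorem 4.3 (Underfitting Case).** *Let Assumption 1 hold. Suppose that $\mathrm{SNR}\to\infty$, or that Assumption 2 holds and $\liminf\mathrm{SNR}>1$. Then $T_{n,m}\ge(1-o_P(1))\,\mathrm{SNR}$ for every $m<K$.*

Under Assumption 1 it follows that $\mathbb P(\widehat K_t=K)\to1$ in each of two cases:

- Assumption 2 holds and $t$ is fixed with $1<t<\liminf\mathrm{SNR}$;
- $t=t_n\to\infty$ and $\mathrm{SNR}/t_n\to\infty$.

### 4.4 Optimality

**Theorem 4.4 (Lower Bounds).** *Fix $K\ge2$. In each case below there is a family of models with nonnegative weights, with $K-1$ or $K$ communities and with $\mathrm{SNR}\ge\tau$, over which the worst-case error probability of every estimator stays bounded away from zero.*

*(a) $\tau<1$ is arbitrary, and the family satisfies Assumptions 1 and 2.*

*(b) $\tau<\infty$ is arbitrary, and the family satisfies Assumption 1.*

*The constant $c_0$ depends only on $\tau$ and $K$.*

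These are minimax statements, and particular submodels can be easier. For example, if a sparse network is known to have independent edges and a symmetric mean, then adding $A$ to its transpose doubles the SNR.

### 4.5 Reciprocal and Undirected Networks

Suppose more generally that $A_{ij}=g_{ij}(\xi_i,\zeta_{ij})$ with $\zeta_{ij}=\zeta_{ji}$, where the sender variables $\xi_i$ and the pair variables $\zeta_{ij}$, $i\le j$, are all independent. This allows reciprocity and includes undirected networks with independent edges. Give each node an independent uniform color $c(i)\in\mathbb Z_3$, and put $A^\triangle_{ij}=A_{ij}\mathbf 1\{c(j)=c(i)+1\}$.

**Corollary 4.5.** *In this setting, let (2) and Assumption 1 hold with $B$ fixed, with $\min S_{ij}\ge c_0\rho/n$, and with $\epsilon$ in place of $1-c_0$ in (3). If $t_n\to\infty$ and $\mathrm{SNR}/t_n\to\infty$, then $\widehat K_{t_n}$ computed from $A^\triangle$ equals $3K$ with probability tending to one.*

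The corollary covers the model of Liu and Li [2024] without using their variance function. In that model the SNR is of the order of the expected degree, which may now diverge arbitrarily slowly.

## 5 EXAMPLES

**Example 1 (Private topics).** Split the receivers into a fixed number $R$ of equal groups. Each sender picks a group uniformly and links to each of its members independently with probability $Rd/n$, where $\log n\ll d\ll n$. Then $M=(d/n)\mathbf 1\mathbf 1^\top$ and $K=1$. Conditioning on the choices shows that $A$ has $R$ singular values asymptotic to $d$. Yet Theorem 4.2 gives $|\lambda_2(A)|\le(1+o_P(1))\sqrt d$.

**Example 2 (Fixed-choice surveys).** Each sender names exactly $d$ nodes, $2\le d=o(n)$, by any random rule whose marginals have the balanced, well-conditioned form (2). Then $\hat\rho=\rho=d$. The number of communities can be estimated consistently once $|\lambda_K(M)|^2\ge(1+\epsilon)d$.

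The next two examples are least favorable. Let $n$ be even and let $x\in\{\pm1\}^n$ have zero sum.

**Example 3 (One nomination).** Let $0\le\gamma<1$ and $\eta>0$. Sender $i$ names one node, choosing $j$ with probability $(1+\gamma x_ix_j)/n$. Independent Poisson$(\eta/n)$ weights are added to all entries. Then $M=((1+\eta)\mathbf 1\mathbf 1^\top+\gamma xx^\top)/n$ and $\rho\to1+\eta$.

**Example 4 (Two camps).** Let $\gamma\ge0$. Sender $i$ draws a sign $g_i$ with mean $\gamma x_i/\sqrt n$ and links to every $j$ with $x_j=g_i$. Then $M=(\mathbf 1\mathbf 1^\top+\gamma xx^\top/\sqrt n)/2$ and $\rho=n/2$.

## 6 DISCUSSION

Independence across senders is enough to select the number of communities, and a plain eigenvalue count attains the minimax threshold. The reason is that, up to a bounded number of exceptions, the eigenvalues of the noise stay in a disc determined by the variances.

Several questions remain. The balancedness condition excludes severe degree heterogeneity, and $K$ is fixed. Our constant $C(r,L)$ is too large to give useful finite-sample $p$-values, and we do not obtain a limiting distribution for $T_{n,K}$. For reciprocal networks, Corollary 4.5 discards two thirds of the entries and does not identify the sharp constant.

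## A SUPPORTING LEMMAS

Write $f_X(z)=\det(I-zX)$, $\ \|g\|_r=\sup_{|z|\le r}|g(z)|$, and $E_i=e_ie_i^\top$. Constants $C$ never depend on $n$.

The mixed discriminant of $n\times n$ matrices is

$$D(X_1,\dots,X_n)=\partial_{s_1}\cdots\partial_{s_n}\det\Big(\sum_is_iX_i\Big).$$

It is symmetric and multilinear, and $D(x_1x_1^*,\dots,x_nx_n^*)=|\det(x_1,\dots,x_n)|^2$. It is therefore nonnegative and increasing in each argument on positive semidefinite (PSD) matrices. For independent random vectors,

$$\mathbb E|\det(x_1,\dots,x_n)|^2=D(\mathbb Ex_1x_1^*,\dots,\mathbb Ex_nx_n^*). \tag{4}$$

In particular, $\mathbb E|f_W(z)|^2=D(E_1+|z|^2\Sigma_1,\dots,E_n+|z|^2\Sigma_n)$. The first claim of Theorem 4.1 is thus equivalent to the following statement about real PSD matrices $\Sigma_i$ with profile $V_{ij}=\Sigma_i(j,j)$:

$$\max V_{ij}\le L/n,\quad\operatorname{spr}(V)\le\kappa<1\quad\Longrightarrow\quad D(E_1+\Sigma_1,\dots,E_n+\Sigma_n)\le C(\kappa,L). \tag{5}$$

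Appendix C proves (5) using only Lemma A.1 from this appendix. That lemma rests on a resolvent bound of Carleman type.

**Lemma A.1.** *Let $0\le V_{ij}\le L/n$ and $\operatorname{spr}(V)\le\kappa<\kappa'$. There is a vector $v$ with $1\le v_i\le C(\kappa,\kappa',L)$ and $Vv\le\kappa'v$ entrywise. In particular, $\operatorname{spr}(V+\frac\eta n\mathbf 1\mathbf 1^\top)\le\kappa'+C\eta$ for $\eta\ge0$.*

*Proof.* Put $X=V/\kappa'$, $q=\kappa/\kappa'$ and $h=\|X\|_F^2\le(L/\kappa')^2$. Since $\sum|\lambda_i(X)|^2\le h$, the logarithmic series gives

$$\det(I-X)^2\ge\exp\big(-2\operatorname{tr}X-h/(1-q)\big).$$

Let $s_1\ge\dots\ge s_n$ be the singular values of $I-X$. From $s^2\le e^{s^2-1}$ we get $\prod_{i<n}s_i^2\le\exp(1+h-2\operatorname{tr}X)$. Dividing gives $s_n^2\ge\exp(-1-2h/(1-q))$.

Hence $v=(I-X)^{-1}\mathbf 1=\sum_kX^k\mathbf 1$ has $\|v\|\le C\sqrt n$. The identity $v=\mathbf 1+Xv$ now gives $1\le v_i\le C$ and $Xv\le v$. The last claim follows by applying the perturbed matrix to $v$. ∎

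**Lemma A.2.** *Let $W$ satisfy the hypotheses of Theorem 4.1, let $N$ be real and deterministic with $|N_{ij}|\le L/n$, and let $r<1$. Then $\mathbb E\|f_{W+N}\|_r^2\le C$.*

*Suppose also that $R$ is a real centered matrix with rows $u_i$, that the pairs $(w_i,u_i)$ are independent, and that $\max\mathbb ER_{ij}^2=o(1/n)$. Then $\mathbb E\|f_{W+N+R}-f_{W+N}\|_r^2\to0$.*

*Proof.* By Cauchy's formula on a slightly larger circle, it suffices to bound second moments uniformly at each point $|z|\le r$. Choose $s_n\to\infty$ with $s_n^2\max\mathbb ER_{ij}^2=o(1/n)$, and let $s\in\mathbb C$ with $|s|\le s_n$. Let $\nu_i$ be the rows of $N$.

We use $(x+y)(x+y)^*\preceq(1+\alpha)xx^*+(1+\alpha^{-1})yy^*$ for both the mean and the centered part of row $i$ of $I-z(W+N+sR)$. For any $\alpha,\beta>0$, its second-moment matrix is at most $(1+\beta/n)(E_i+\Sigma_i')$, where

$$\Sigma_i'=r^2(1+\alpha)\Sigma_i+(1+\alpha^{-1})s_n^2\,\mathbb Eu_iu_i^\top+(n/\beta)\nu_i\nu_i^\top .$$

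The profile of these matrices is at most $r^2(1+\alpha)V_{ij}+(o(1)+L^2/\beta)/n$. Fix $\alpha$ small and $\beta$ large. By Lemma A.1, its spectral radius is bounded away from $1$. Then (4) and (5) give $\mathbb E|f_{W+N+sR}(z)|^2\le e^\beta C$.

Taking $R=0$ proves the first claim. For the second, $f_{W+N+sR}(z)$ is a polynomial in $s$. Parseval's identity on $|s|=s_n$ and Cauchy–Schwarz give $\mathbb E|f_{W+N+R}(z)-f_{W+N}(z)|^2\le C/(s_n^2-1)$. ∎

**Lemma A.3.** *Let $W$ and $N$ be as in Lemma A.2. Suppose that $|W_{ij}|\le1$ and $\|w_i\|\le\eta_n\sqrt n$ almost surely, with $\eta_n\to0$, and that $n^{-1}\sum_i\|\Sigma_i\|_F^2\to0$. Then for every $r<1$,*

$$\|f_{W+N}-f_Wf_N\|_r=o_P(1)\qquad\text{and}\qquad\|1/f_W\|_r=O_P(1). \tag{6}$$

*Proof.* **Step 1: pairs of walks.** Fix $k$ and take $n\ge L$. Expand $\operatorname{tr}(W+N)^k$ over closed walks whose steps are marked $W$ or $N$. By independence of the rows, the expected product of the weights of two walks has one factor for each visited vertex. This factor is the expected product of the entries on the steps leaving that vertex.

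A factor is zero if exactly one $W$-step leaves the vertex. Otherwise its modulus is at most $L/n$. There are finitely many shapes of pairs of walks, and a shape with $p$ vertices has at most $n^p$ labelings. So each shape contributes $O(1)$.

Call a vertex *branching* if it is left by an $N$-step and some other step, or by two $W$-steps with different targets. We claim that a shape with a branching vertex contributes $o(1)$. It suffices to show that the modulus of the factor at that vertex has average $o(1/n)$ over the labels.

If an $N$-step is involved, the factor is at most $(L/n)^2$. Otherwise, let the vertex have label $i$ and distinct targets $j,j'$, named so that $j'\ne i$. We average over $j'$ with the other labels fixed.

- If these are the only two steps, the average of $|\Sigma_i(j,j')|$ is at most $\|\Sigma_ie_j\|/\sqrt n\le(L\|\Sigma_i\|_F)^{1/2}/n$. Its average over $i$ is $o(1/n)$.
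- If a third step has target $l\ne j'$, the average of $\mathbb E|W_{ij}W_{il}W_{ij'}|$ is at most $\eta_n\mathbb E|W_{ij}W_{il}|\le\eta_nL/n$.
- If a third step has target $j'$, the average of $\mathbb E|W_{ij}|W_{ij'}^2$ is $n^{-1}\mathbb E|W_{ij}|\|w_i\|^2\le\eta_nL/n$.

This proves the claim.

**Step 2: traces.** A single closed walk with no branching vertex runs around one directed cycle. It either has only $W$-steps, or goes around once with only $N$-steps, or goes around once with both marks. Call the last kind *mixed*.

Pair a mixed walk with any second walk so that the expectation is nonzero. The second walk must visit a vertex that the first leaves by a $W$-step. It then either branches off, or follows the cycle to a vertex that the first leaves by an $N$-step. In both cases the pair has a branching vertex.

By Step 1, the sum over all mixed or branching walks therefore tends to zero in $L^2$. Applying this also with $N=0$ and with $W=0$ gives

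$$\operatorname{tr}(W+N)^k=\operatorname{tr}W^k+\operatorname{tr}N^k+o_{L^2}(1),\qquad \operatorname{tr}W^k=\sum_{\ell\mid k}\ell\sum_{|\gamma|=\ell}w(\gamma)^{k/\ell}+o_{L^2}(1). \tag{7}$$

Here $\gamma$ ranges over directed cycles, and $w(\gamma)$ is the product of the entries of $W$ along $\gamma$.

We have $\ell\sum_{|\gamma|=\ell}\mathbb Ew(\gamma)^2\le\operatorname{tr}V^\ell\le L^2$. For $\ell\ge2$ this uses $\operatorname{spr}(V)\le1$ and $\sum|\lambda_i(V)|^2\le L^2$. Since $|w(\gamma)|\le1$, the terms with $\ell<k$ in (7) have total $L^1$ norm at most $kL^2$.

Two distinct cycles with correlated weights have the same vertex set, so the pair has a branching vertex. The term $\ell=k$ thus has second moment at most $kL^2+o(1)$. Hence

$$\limsup_n\mathbb E|\operatorname{tr}W^k|\le2kL^2. \tag{8}$$

**Step 3: conclusion.** Fix $r<r_1<1$. By (7) and Newton's identities, each Taylor coefficient of $f_{W+N}-f_Wf_N$ is $o_P(1)$. By Lemma A.2 and Hadamard's inequality for $f_N$, this function is $O_P(1)$ on $|z|\le r_1$. Cauchy's estimates give the first part of (6).

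Let $\psi_m(z)=\sum_{k\le m}z^k\operatorname{tr}W^k/k$ and fix $\alpha>0$. By (8) and Lemma A.2, there is a constant $b$ independent of $m$ such that

$$\liminf_n\mathbb P\big(\|\psi_m\|_{r_1}\le b,\ \|f_W\|_{r_1}\le b\big)\ge1-\alpha .$$

The function $f_W-e^{-\psi_m}$ vanishes to order $m+1$ at zero. On the event above, Schwarz's lemma gives $\|f_W-e^{-\psi_m}\|_r\le(b+e^b)(r/r_1)^{m+1}$. For a large fixed $m$ this is at most $e^{-b}/2$, and then $\|1/f_W\|_r\le2e^b$. ∎

## B PROOFS OF THE MAIN RESULTS

In Sections B.1 and B.2 we rescale so that $\rho=1$, and $L$ is a large constant depending on $c_0$. Choose $\epsilon_n\to0$ so slowly that (3) holds with $\epsilon=\epsilon_n$. Define

$$A'_{ij}=A_{ij}\mathbf 1\{A_{ij}^2\le1-c_0,\ \|a_i\|^2\le\epsilon_nn\}.$$

The rows of $A'$ are independent, and $\max\mathbb E(A_{ij}-A'_{ij})^2=o(1/n)$.

### B.1 Estimation of the Threshold

**Lemma B.1.** *Under Assumption 1, $\hat\rho\to1$ in probability.*

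*Proof.* Let $Y=A\circ A$, $\ Y'=A'\circ A'$, $\ S'=\mathbb EY'$ and $b=\sqrt{1-c_0}$. The matrix $(Y'-S')/b$ has entries bounded by $1$, row norms $o(\sqrt n)$, and variances at most $S_{ij}$. For a unit vector $x$,

$$\mathbb E\Big(\sum_jx_jY'_{ij}\Big)^2\le\mathbb E\Big[\sum_jY'_{ij}\sum_jx_j^2Y'_{ij}\Big]\le L\epsilon_n .$$

Its row covariances thus have bounded trace and vanishing operator norm, so Lemma A.3 applies with $N=S'/b$.

The functions $f_S$ and $f_{S'}$ are locally bounded by Hadamard's inequality. Their coefficients differ by $o(1)$, because $0\le S_{ij}-S'_{ij}=o(1/n)$ uniformly. Therefore, uniformly on any disc of radius less than $1/b$,

$$f_{Y'}=f_{Y'-S'}\,(f_S+o_P(1)),\qquad 1/f_{Y'-S'}=O_P(1). \tag{9}$$

It suffices to work along subsequences on which $f_S$ converges locally uniformly to an entire function $h$. Then $h(0)=1$, and $h(1)=0$ by the Perron–Frobenius theorem. By Hurwitz's theorem, $h$ has no zero in the open unit disc. Since $1/b>1$, (9) and Rouché's theorem show that $Y'$ has an eigenvalue $1+o_P(1)$. Thus $\hat\rho\ge\operatorname{spr}(Y')\ge1-o_P(1)$.

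For the upper bound, fix $r<1$. By (9), $\|1/f_{Y'}\|_r=O_P(1)$. Since $Y\ge Y'\ge0$ entrywise, expanding the determinants gives

$$\mathbb E\|f_Y-f_{Y'}\|_r\le\mathbb E\big[\operatorname{per}(I+rY)-\operatorname{per}(I+rY')\big]=p(1)-p(0),$$

where $p(s)=\operatorname{per}(I+rS'+sr(S-S'))$. A permanent is a mixed discriminant of diagonal matrices. So (5) and Lemma A.1 give $p(s_n)\le C$ for some $s_n\to\infty$. Convexity of $p$ on $[0,\infty)$ yields $p(1)-p(0)\le C/s_n$.

With probability tending to one, $f_Y$ therefore has no zero in $|z|\le r$, which means $\hat\rho<1/r$. ∎

### B.2 Proofs of Theorems 4.2 and 4.3

**Lemma B.2.** *Let Assumption 1 hold. Suppose that either $r_n\to0$, or Assumption 2 holds and $r_n=r\in(0,1)$ is fixed. Then, uniformly in $1\le k\le n$,*

$$\max\{|\lambda_k(A)|,r_n^{-1}\}=(1+o_P(1))\max\{|\lambda_k(M)|,r_n^{-1}\}.$$

*Proof.* Normalize the columns of $\Theta\Pi$ and $\Theta'\Pi$ to obtain $U_1$ and $U_2$. These have orthonormal columns and entries $O(n^{-1/2})$, and $M=U_1ZU_2^\top$ for a $K\times K$ matrix $Z$. The matrix $\Delta=U_2^\top U_1$ is diagonal with entries in $[c_0^2,1]$.

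The eigenvalues of $Z\Delta$ are $\lambda_1(M),\dots,\lambda_K(M)$, and $\sigma_k(Z\Delta)\le\sigma_k(M)\le|\lambda_k(M)|/c_0$. With $G(z)=(I-zW)^{-1}$,

$$f_A(z)=f_W(z)\det\big(I_K-zZ\Delta(I_K+\mathcal E(z))\big),\qquad \mathcal E(z)=\Delta^{-1}U_2^\top(G(z)-I)U_1 . \tag{10}$$

We first show that

$$\|1/f_W\|_{r_n}=O_P(1),\qquad\sup_{|z|\le r_n}\|\mathcal E(z)\|=o_P(1). \tag{11}$$

Let $u$ and $v$ be columns of $U_1$ and $U_2$, and put $N=uv^\top$, so that $|N_{ij}|\le L/n$. The matrix determinant lemma gives

$$z\,f_W(z)\,v^\top(G(z)-I)u=f_W(z)f_N(z)-f_{W+N}(z). \tag{12}$$

The variance profile of $W$ is at most $S$ entrywise, so Lemma A.2 applies to $W$.

Suppose $r_n\to0$. Both $f_W-1$ and the right side of (12) are $O_P(1)$ on $|z|\le1/2$. They vanish at zero to orders one and two respectively. Schwarz's lemma gives (11).

Suppose instead that Assumption 2 holds. Put $\widetilde W=A'-\mathbb EA'$ and $R=W-\widetilde W$, so that $\max\mathbb ER_{ij}^2=o(1/n)$. For large $n$, $\widetilde W$ has entries bounded by $1$, row norms $o(\sqrt n)$, and variances at most $S_{ij}$. Its row covariances differ from the $\Sigma_i$ by $o(1)$ in Frobenius norm, uniformly in $i$.

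So (6) holds for $\widetilde W$ by Lemma A.3, and then for $W$ by Lemma A.2. Now (12) and the maximum principle give (11).

Next expand (10) by the formula $\det(I-X)=\sum_j(-1)^j\operatorname{tr}\wedge^jX$, and use $\|\wedge^jX\|=\sigma_1(X)\cdots\sigma_j(X)$. When $\|\mathcal E(z)\|\le1$, this gives

$$\Big|\frac{f_A(z)}{f_W(z)}-f_M(z)\Big|\le C\|\mathcal E(z)\|\prod_{k\le K}\big(1+|z||\lambda_k(M)|\big).$$

Fix $\epsilon>0$. Call $y\ge r_n^{-1}$ *admissible* if no ratio $|\lambda_k(M)|/y$ lies in $((1+\epsilon)^{-1},1+\epsilon)$. On the circle $|z|=1/y$ we then have

$$|f_M(z)|\ge\Big(\frac{\epsilon}{2+\epsilon}\Big)^K\prod_{k\le K}\big(1+|z||\lambda_k(M)|\big).$$

By (11) and Rouché's theorem, the following holds with probability tending to one: for every admissible $y$, the matrices $A$ and $M$ have equally many eigenvalues of modulus above $y$.

The excluded values of $\log y$ have total length at most $2K\log(1+\epsilon)$. If the two maxima in the lemma differed by a factor larger than $(1+\epsilon)^{2K}$, an admissible $y$ would lie strictly between them, and the two counts would differ. Since $\epsilon$ is arbitrary, the lemma follows. ∎

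*Proof of Theorem 4.2.* Since $\lambda_{K+1}(M)=0$, Lemma B.2 gives $|\lambda_{K+1}(A)|\le(1+o_P(1))/r_n$. This holds for every sequence $r_n\to0$, so $\lambda_{K+1}(A)=O_P(1)$. Under Assumption 2 it also holds for every fixed $r<1$. Lemma B.1 completes the proof. ∎

*Proof of Theorem 4.3.* In the first case take $r_n=|\lambda_K(M)|^{-1/2}$. In the second, fix $r$ with $1<1/r<\liminf|\lambda_K(M)|$. Lemma B.2 gives $|\lambda_K(A)|=(1+o_P(1))|\lambda_K(M)|$. Now use $|\lambda_{m+1}(A)|\ge|\lambda_K(A)|$ and Lemma B.1. ∎

### B.3 Proof of Theorem 4.4

First let $K=2$. Let $\mathbb P_0$ be a one-community model and $\mathbb P_1$ a mixture of two-community models, with likelihood ratio $\mathcal L$. If $\mathbb E_0\mathcal L^2\le C$, then $\mathbb P_1(\mathcal A)\le(C\,\mathbb P_0(\mathcal A))^{1/2}$ for every event $\mathcal A$. The sum of the two error probabilities of any estimator is then bounded below. So it suffices to bound $\mathbb E_0\mathcal L^2$.

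**(a)** Use Example 3 with $\gamma^2/(1+\eta)>\tau$. Let $\mathbb P_1$ average over uniform balanced $x$, and let $\mathbb P_0$ have $\gamma=0$. Their SNRs tend to $\gamma^2/(1+\eta)$ and $1+\eta$.

Take $c_0$ small enough that balancedness holds and $(1-c_0)(1+\eta)>1$. The left side of (3) and the covariances of distinct edges are then $O(n^{-2})$. Both assumptions hold.

The Poisson weights have the same law under both hypotheses, so we may suppose that the nominations themselves are observed. Let $x,x'$ be independent, and put $u=x^\top x'/n$ and $q=\gamma^2$. Then

$$\mathbb E_0\mathcal L^2=\mathbb E\prod_i(1+qu\,x_ix_i')=\mathbb E\exp\{n[\mathrm{kl}(u,0)-\mathrm{kl}(u,qu)]\},$$

where $\mathrm{kl}(a,b)$ is the Kullback–Leibler divergence between random signs with means $a$ and $b$. Pinsker's inequality gives $\mathrm{kl}(u,qu)\ge(1-q)^2u^2/2$.

The values of $u$ are spaced $4/n$ apart and have probabilities $\binom{n/2}{n(1+u)/4}^2\big/\binom n{n/2}$. By Stirling's formula these are at most $Cn^{-1/2}e^{-n\,\mathrm{kl}(u,0)}$ for $|u|\le1/2$, and at most $Cn^{1/2}e^{-n\,\mathrm{kl}(u,0)}$ for all $u$. Hence

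$$\mathbb E_0\mathcal L^2\le Cn^{-1/2}\sum_ue^{-n(1-q)^2u^2/2}+Cn^{3/2}e^{-n(1-q)^2/8}=O(1).$$

**(b)** Use Example 4 with the same fixed $x$ under both hypotheses. Take $\gamma^2/2\ge\tau$ under $\mathbb P_1$ and $\gamma=0$ under $\mathbb P_0$. The SNRs are $\gamma^2/2$ and $n/2$, and Assumption 1 holds. The data are determined by the signs $g_i$, so $\mathbb E_0\mathcal L^2=(1+\gamma^2/n)^n\le e^{\gamma^2}$.

For $K>2$, append $K-2$ independent copies of $\mathbb P_0$ to both hypotheses, with no edges between the components. This adds $K-2$ communities. It changes neither the likelihood ratio nor the limiting SNR, and the assumptions hold with a smaller $c_0$. ∎

### B.4 Proof of Corollary 4.5

With probability tending to one, every community has at least $c_0n/4$ nodes of each color. Condition on such a coloring. Each pair variable enters at most one row of $A^\triangle$, so its rows are independent.

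Its mean has the form (2) with $3K$ communities. The connectivity matrix is the Kronecker product of $B$ with a cyclic shift, which is fixed and invertible. All nonzero eigenvalues and singular values of this mean are therefore of order $|\lambda_K(M)|$.

The second-moment matrix of $A^\triangle$ is at most $S$ entrywise and has row sums at least $c_0^2\rho/4$. Its Perron root is thus of order $\rho$. So $A^\triangle$ satisfies Assumption 1 with a smaller constant and has an SNR of the same order. Theorems 4.2 and 4.3 apply. ∎

## C PROOF OF THE DETERMINANT BOUND

We first prove (5) when no single direction carries a substantial part of the total variance. This uses a continuity argument of the kind familiar from the lace expansion [Slade, 2006]. The finitely many dominant directions are then removed by a weak regularity partition [Frieze and Kannan, 1999] and restored by interpolation.

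### C.1 Preliminaries

We use the following theorem of Alexandrov [1938]; see also Shenfeld and van Handel [2019]. *For real PSD matrices $H_3,\dots,H_n$, the bilinear form $Q(X,Y)=D(X,Y,H_3,\dots,H_n)$ on real symmetric matrices has at most one positive eigenvalue.*

The next consequence is known [see Baker et al., 2026], and we include its short proof.

**Lemma C.1.** *For real PSD matrices $X_1,\dots,X_4$ and $Q_{ab}=Q(X_a,X_b)$,*

$$\sqrt{Q_{12}Q_{34}}\le\sqrt{Q_{13}Q_{24}}+\sqrt{Q_{14}Q_{23}} .$$

*Proof.* Call the three square roots $\alpha,\beta,\gamma$. The matrix $(Q_{ab})$ has nonnegative entries and at most one positive eigenvalue. Setting its diagonal to zero subtracts a PSD matrix and preserves both properties. The resulting $4\times4$ matrix has trace zero, so its determinant is at most zero. That determinant equals

$$-(\alpha+\beta+\gamma)(\beta+\gamma-\alpha)(\alpha+\gamma-\beta)(\alpha+\beta-\gamma),$$

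which would be positive if $\alpha>\beta+\gamma$. ∎

### C.2 Covariances without a Dominant Direction

**Lemma C.2.** *For $\kappa<1$ and $L\ge1$ there is $\delta=\delta(\kappa,L)\in(0,1)$ such that (5) holds whenever, in addition, $X=\sum_i\Sigma_i$ satisfies $\|X\|\le\delta n$.*

*Proof.* Apply Lemma A.1 to $V^\top$ with some $\kappa'<1$, and replace $W_{ij}$ by $W_{ij}\sqrt{v_i/v_j}$. This is a similarity, so $\det(I-W)$ is unchanged. It multiplies $L$ and $\|X\|$ by at most a constant, and it makes all column sums of the profile at most $\kappa'$. After renaming constants, we may assume $X(k,k)\le\kappa<1$ for all $k$.

For $0\le t\le1$ let $H_i=E_i+t\Sigma_i$ and $F(t)=D(H_1,\dots,H_n)\ge1$. For distinct indices $j_1,\dots,j_p$, let $\langle Y_1,\dots,Y_p\rangle_{j_1\dots j_p}$ be the mixed discriminant with $H_{j_1},\dots,H_{j_p}$ replaced by $Y_1,\dots,Y_p$, divided by $F(t)$. Lemma C.1 applied to $(Y,Z,H_j,H_k)$ gives, for real PSD $Y$ and $Z$,

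$$\langle Y,Z\rangle_{jk}\le\Big(\sqrt{\langle Y\rangle_j\langle Z\rangle_k}+\sqrt{\langle Y\rangle_k\langle Z\rangle_j}\Big)^2. \tag{13}$$

Define the following continuous functions of $t$:

$$\chi_{lm}=\langle\Sigma_l\rangle_m,\qquad x=n\max_{l,m}\chi_{lm},\qquad y=\max_m\sum_l\chi_{lm},\qquad\varphi=\sum_l\chi_{ll}=\frac{F'}F .$$

We derive three inequalities relating $\varphi$, $x$ and $y$.

**Step 1: growth of $\varphi$.** By (13),

$$\frac{F''}F=\sum_{i\ne j}\langle\Sigma_i,\Sigma_j\rangle_{ij}\le\sum_{i,j}\big(\sqrt{\chi_{ii}\chi_{jj}}+\sqrt{\chi_{ij}\chi_{ji}}\big)^2\le\varphi^2+\frac{3x}n\sum_{i,j}\sqrt{\chi_{ij}\chi_{ji}} .$$

The last sum is at most $\sum_{i,j}\chi_{ij}\le ny$. Since $\varphi'=F''/F-\varphi^2$,

$$\varphi'\le3xy. \tag{14}$$

**Step 2: cofactors.** Fix $m$. Let $\xi_i$ be independent centered Gaussian vectors with covariances $t\Sigma_i$. Let $h_k$ be the determinant whose $m$-th row is $e_k$ and whose other rows are $e_i+\xi_i$. Put $\Gamma_{kl}=\mathbb Eh_kh_l/F$. By (4), $\langle Y\rangle_m=\sum_{k,l}Y(k,l)\Gamma_{kl}$ for every real PSD $Y$.

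For $k\ne m$, subtracting row $m$ from row $k$ replaces row $k$ of $h_k$ by $\xi_k$. Thus $h_k$ is linear in $\xi_k$, and it is orthogonal to any variable that does not involve $\xi_k$. Using monotonicity and $E_k\preceq H_k$,

$$\Gamma_{mm}=\langle E_m\rangle_m\le1,\qquad\Gamma_{kk}=\langle E_k,t\Sigma_k\rangle_{mk}\le\chi_{km}. \tag{15}$$

By the same orthogonality, in $\mathbb Eh_mh_k$ we may replace row $k$ of $h_m$ by $\xi_k$. The resulting determinant has second moment $F\langle E_m,t\Sigma_k\rangle_{mk}\le F\chi_{kk}$. Cauchy–Schwarz gives

$$|\Gamma_{mk}|\le\sqrt{\chi_{kk}\chi_{km}}\le x/n. \tag{16}$$

Now let $k,l,m$ be distinct. In $\mathbb Eh_kh_l$ we may replace row $l$ of $h_k$ by $\xi_l$, and row $k$ of $h_l$ by $\xi_k$. By (13), the first resulting determinant has second moment

$$F\langle E_k,t\Sigma_k,t\Sigma_l\rangle_{mkl}\le F\langle\Sigma_k,\Sigma_l\rangle_{lm}\le2F(\chi_{kl}\chi_{lm}+\chi_{km}\chi_{ll}).$$

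The second satisfies the same bound with $k$ and $l$ exchanged. Therefore

$$|\Gamma_{kl}|\le\chi_{kl}\chi_{lm}+\chi_{km}\chi_{ll}+\chi_{lk}\chi_{km}+\chi_{lm}\chi_{kk}\le4x^2/n^2. \tag{17}$$

**Step 3: bounds on $x$ and $y$.** Summing (15)–(17) gives

$$\sum_{k,l}|\Gamma_{kl}|\le1+y+2\sqrt{y\varphi}+2y^2+2y\varphi\le2(1+y)^2(1+\varphi).$$

Every entry of every $\Sigma_i$ has modulus at most $L/n$, and $m$ was arbitrary. Hence

$$x\le2L(1+y)^2(1+\varphi). \tag{18}$$

Next, $\|Xe_k\|^2\le\|X\|X(k,k)\le\delta n$, so each row of $X$ has $\ell^1$ norm at most $n\sqrt\delta$. In the identity $\sum_l\chi_{lm}=\sum_{k,l}X(k,l)\Gamma_{kl}$, bound the diagonal terms by (15) and the others by (16) and (17). This gives

$$y\le\kappa(1+y)+(2x+4x^2)\sqrt\delta . \tag{19}$$

**Step 4: continuity.** At $t=0$ we have $\chi_{lm}=V_{lm}$, so $y(0)\le\kappa$ and $\varphi(0)\le L$. Let $y_*=2/(1-\kappa)$, and suppose that $y\le y_*$ on $[0,t_0]$ for some $t_0\le1$.

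By (14) and (18), $\varphi'\le C(1+\varphi)$ on this interval. Grönwall's inequality and (18) give $\varphi,x\le C_1$ there, where $C_1$ depends only on $\kappa$ and $L$. Choose $\delta$ so that $(2C_1+4C_1^2)\sqrt\delta\le1$. Then (19) gives

$$y\le\frac{1+\kappa}{1-\kappa}<y_*\qquad\text{on }[0,t_0].$$

By continuity, $y$ never reaches $y_*$ on $[0,1]$. Therefore $F(1)=\exp\int_0^1\varphi\le e^{C_1}$. ∎

### C.3 Proof of Theorem 4.1

We prove (5). Let $W$ have independent centered rows with covariances $\Sigma_i$, so that the quantity to be bounded is $\mathbb E\det(I-W)^2$. Apply Lemma A.1 to $V$ and replace $W_{ij}$ by $W_{ij}\sqrt{v_j/v_i}$. After renaming constants, we may assume $\operatorname{tr}\Sigma_i\le\kappa<1$ for all $i$. Let $\delta=\delta(\kappa,4L)$ be given by Lemma C.2, and let $\bar\Sigma=n^{-1}\sum_i\Sigma_i$.

Since $\operatorname{tr}\bar\Sigma\le1$, at most $8/\delta$ eigenvalues of $\bar\Sigma$ exceed $\delta/8$. Since $\bar\Sigma(j,j)\le L/n$, the corresponding orthonormal eigenvectors have entries bounded by $\sqrt{8L/(\delta n)}$. Partition $\{1,\dots,n\}$ into cells on which each of these vectors varies by at most $\sqrt{\delta/(8n)}$. This needs at most $p=p(\delta,L)$ cells.

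Let $P$ be the orthogonal projection that averages over cells. Each of the chosen eigenvectors $u$ has $\|(I-P)u\|^2\le\delta/8$. The spectral decomposition of $\bar\Sigma$ therefore gives

$$\|(I-P)\bar\Sigma(I-P)\|\le\delta/8+\delta/8=\delta/4 .$$

Consider $W_s=W(I-P+sP)$, which has independent centered rows. For $0\le s\le\sqrt\delta/2$ it has three further properties.

- Each entry is $W_{ij}$ minus $(1-s)$ times an average of entries of $W$. Its variance is at most $4L/n$.
- The matrix $I-P+sP$ is a contraction, so each row has total variance at most $\kappa$. The profile has spectral radius at most $\kappa$.
- The average row covariance has norm $\|\bar\Sigma^{1/2}(I-P+sP)\|^2\le(\sqrt\delta/2+s)^2\le\delta$.

By Lemma C.2, $\mathbb E\det(I-W_s)^2\le C$ for all such $s$.

The matrix $WP$ has rank at most $p$, so $\det(I-W_s)$ is a polynomial in $s$ of degree at most $p$. By Lagrange interpolation, its value at $s=1$ is a linear combination of its values at $p+1$ equally spaced points of $[0,\sqrt\delta/2]$. The coefficients depend only on $p$ and $\delta$. Since $W_1=W$, this proves (5) and the first claim of the theorem.

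For the second claim we argue as in Mohanty and Rajaraman [2025]. Jensen's formula and the concavity of the logarithm give

$$\prod_j\max\{1,r|\lambda_j(W)|\}^2\le\frac1{2\pi}\int_0^{2\pi}|f_W(re^{i\omega})|^2\,d\omega .$$

On the event $|\lambda_m(W)|\ge t$, the left side is at least $(rt)^{2m}$. Markov's inequality completes the proof. ∎
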